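# Critical points, frequencies and poles in sharp self-intersection bounds for images of the circle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kalmykov and Kovalev found the largest number of self-intersections of a Laurent polynomial on the unit circle in terms of its two extreme exponents. We strengthen their inequality by two further terms. Each critical point outside the disc lowers the bound by one, and there is an arithmetic correction that depends on the whole set of frequencies. It follows that a regular trigonometric curve of degree $n\ge2$ and rotation number $w$ has at most $2n^2-4n+1+|w|$ self-intersections, if it has finitely many, and we show that this is attained for every $w$. We also find the exact maximum in the case that the earlier theorems exclude. Finally, we find the exact maximum for rational functions with any prescribed number of critical points in the disc, and for rational functions with any prescribed pattern of poles.

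## 1. Introduction

Let $\mathbb T$ be the unit circle and $\mathbb D$ the open unit disc. A *self-intersection* of a nonconstant rational function $f$ is a two-point set $\{z,z'\}\subset\mathbb T$ with $f(z)=f(z')\ne\infty$. Let $X(f)$ be the number of self-intersections.

Consider a Laurent polynomial
$$p(z)=a_0+\sum_{k\in A}a_kz^k,\qquad a_k\ne0\ \text{ for } k\in A,$$
whose *spectrum* $A\subset\mathbb Z\setminus\{0\}$ is finite and has at least two elements. Put $m=\min A$ and $n=\max A$. Replacing $z$ by $1/z$ if necessary, we assume that $n\ge|m|$, and that $|a_n|\ge|a_m|$ if $m=-n$. We call $p$ *flat* if $m=-n$ and $|a_n|=|a_m|$. We call $p$ *regular* if $p'\ne0$ on $\mathbb T$. If $\gcd A>1$, then clearly $X(p)=\infty$.

### Known results

Suppose that $\gcd A=1$ and $p$ is not flat. Quine [Q] proved the sharp bound $X(p)\le(n-1)^2$ for ordinary polynomials. Kalmykov and Kovalev [KK1] extended this to Laurent polynomials, obtaining for instance $X(p)\le(n-1)(n-m)$ when $-n<m<0$. The best previous result is their later theorem [KK2]:
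$$X(p)\le\sigma(m,n):=(n-1)(n-m)-\gcd(m,n)+1. \tag{1}$$
They showed that (1) is attained for each pair $(m,n)$. For rational functions of degree $N$ they proved $X(f)\le(N-1)^2$, provided that two auxiliary polynomials are coprime [KK2].

Since (1) is sharp in $m$ and $n$, an improvement must use more information about $p$, remove the hypotheses, or enlarge the class of functions. We do all three.

### New results

For $j\ge0$ let $d_j=\gcd\{k\in A:\min(k-m,\,n-k)\le j\}$. Thus $d_0=\gcd(m,n)$. When $\gcd A=1$, put
$$R(A)=\sum_{j\ge0}(d_j-1),\qquad B(A)=(n-1)(n-m)-R(A).$$
Let $\kappa(p)$ be the number of zeros of $p'$ in $1<|z|<\infty$. Zeros and critical points are always counted with multiplicity.

**Theorem 1.** *If $X(p)$ is finite, then*
$$X(p)\le B(A)-\kappa(p)=\sigma(m,n)-\sum_{j\ge1}(d_j-1)-\kappa(p). \tag{2}$$
*If $p$ is not flat, the zeros of $p'$ on $\mathbb T$ may also be included in $\kappa(p)$.*

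If $p$ is regular with rotation number (Whitney index) $w$, then $\kappa(p)=n-w$ by the argument principle.

Theorem 1 also restricts the shape of extremal curves. If a non-flat $p$ gives equality in (1), then all $n-m$ zeros $z_j$ of $z^{1-m}p'(z)$ lie in $\mathbb D$. For $z=e^{i\theta}$ we then have
$$\frac{d}{d\theta}\arg\bigl(zp'(z)\bigr)=m+\sum_j\operatorname{Re}\frac{z}{z-z_j}>\frac{n+m}{2}\ge0 .$$
So *every extremal curve for (1) is regular, has positive curvature, and has rotation number $n$.*

The next theorem gives classes in which each new term of (2) is sharp, and it settles the flat case. All maxima are taken over curves with finitely many self-intersections.

**Theorem 2.**

(a) *Let $n\ge2$ and $|w|\le n$. Among regular curves $\sum_{|k|\le n}a_ke^{ik\theta}$ with rotation number $w$, the maximum of $X$ is*
$$2n^2-4n+1+|w|.$$

(b) *Let $\gcd A=1$. Suppose that $m=-n$, or that every divisor $e>1$ of $\gcd(m,n)$ satisfies*
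$$\min\{k-m:k\in A,\ e\nmid k\}\le\min\{n-k:k\in A,\ e\nmid k\}. \tag{3}$$
*Then the maximum of $X(p)$ over Laurent polynomials with spectrum $A$ is $B(A)$.*

(c) *Let $a>b\ge1$. Among curves $x+iy$, where $x$ and $y$ are real trigonometric polynomials of degrees $a$ and $b$, the maximum of $X$ is*
$$2ab-a-b-\gcd(a,b)+1.$$
*In particular, the maximum over flat $p$ with a given $n\ge2$ is $2n^2-4n+1$.*

For example, for $A=\{-n,1,n\}$ the exact maximum is $n^2-1$, whereas (1) gives $2n^2-3n+1$.

For a rational function $f$, let $c_{\rm in}$ and $c_{\rm out}$ be its numbers of critical points in $|z|<1$ and in $1<|z|\le\infty$. Here $f$ is viewed as a map of the sphere, so multiple poles are critical points.

**Theorem 3.** *If $f$ has degree $N$ and $X(f)$ is finite, then*
$$X(f)\le(N-1)(N-2)+\min(c_{\rm in},c_{\rm out}).$$
*Equality is attained for every $N\ge1$ and every pair of nonnegative integers with $c_{\rm in}+c_{\rm out}=2N-2$.*

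Write $z^*=1/\bar z$. Let $a(u)\ge0$ be the order of the pole of $f$ at $u$, let $b(u)=a(u^*)$, and let $U=\{u:a(u)+b(u)>0\}$. The *pole pattern* of $f$ consists of the list of pairs $(a(u),b(u))$ for $u\in U\cap\mathbb D$ and the list of orders of the poles on $\mathbb T$. It does not record the positions of the poles.

**Theorem 4.** *If $f$ has degree $N$ and $X(f)$ is finite, then*
$$X(f)\le\Pi(f):=1-N+\frac12\sum_{u,v\in U}\max\bigl(a(u)b(v),\,a(v)b(u)\bigr)-\frac12\sum_{u\in U}\gcd\bigl(a(u),b(u)\bigr).$$
*Equality is attained for every pole pattern.*

The special case $U=\{0,\infty\}$ consists of Quine's theorem and of (1) for $m<0$. The proof also gives a sharp form of the Kovalev–Yang bound for intersections of two curves (Corollary 5).

We do not claim that (2) is attained for every pair $(A,\kappa)$. In particular, the exact maximum for ordinary polynomials with a given $\kappa>0$ is not determined here.

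### Methods and credit

As in [Q, KK1, KK2], we apply Bézout's theorem to divided differences. The local estimate behind $R(A)$ is due to Esterov, Statnik and Voorhaar [ESV], who computed $\delta$-invariants of sparse complex singularities. We include a short proof of the inequality we need.

The term $\kappa$ comes from a signed count of solutions of $f(z)=f(z^*)$. Such solutions give isolated real points of the algebraic closure of the curve, as studied in [KY]. The count is in the spirit of Viro's formula [V] for the rotation number of a real algebraic curve.

Lemma 1(b) is essentially due to Hong and Schicho [HS]. Perturbations of multiply traversed curves and of Chebyshev curves are standard in the theory of real morsifications; see [LS, P] and the references there. The construction for Theorem 2(b) extends the trinomial examples of [KK2].

## 2. Counting complex double points

Let $f=P/Q$ have degree $N$, with $P$ and $Q$ coprime. The polynomial
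$$K_f(z,z')=\frac{P(z)Q(z')-P(z')Q(z)}{z-z'}$$
defines a curve $\Gamma_f$ of bidegree $(N-1,N-1)$ in $\widehat{\mathbb C}\times\widehat{\mathbb C}$. This curve does not change if $f$ is postcomposed with a Möbius map. It contains neither the diagonal nor a horizontal or vertical line. Hence $\Gamma_f$ and $\Gamma_g$ have no common component exactly when $(f,g)$ is generically injective, that is, when $\mathbb C(f,g)=\mathbb C(z)$. In that case Bézout's theorem says that their intersection multiplicities $I(z,z')$ add up to
$$2(\deg f-1)(\deg g-1).$$

Put $f^*(z)=\overline{f(z^*)}$, so that $f^*=\bar f$ on $\mathbb T$. Call $f$ *primitive* if $\mathbb C(f,f^*)=\mathbb C(z)$. For primitive $f$ and a set $E\subset\widehat{\mathbb C}\times\widehat{\mathbb C}$, let $\mu_f(E)$ be the total intersection multiplicity of $\Gamma_f$ and $\Gamma_{f^*}$ in $E$. The measure $\mu_f$ is invariant under $(z,z')\mapsto(z',z)$ and under $(z,z')\mapsto(z^*,z'^*)$.

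Each self-intersection gives two points of $\Gamma_f\cap\Gamma_{f^*}$. If $E$ contains none of these points, then
$$X(f)\le(N-1)^2-\tfrac12\mu_f(E). \tag{4}$$

Let $f_r(z)=f(rz)$. Isolated intersection multiplicities are conserved under small deformations. So $f_r$ is primitive for $r$ near $1$, and for every closed set $E$,
$$\mu_f(E)\ge\limsup_{r\to1}\mu_{f_r}(E). \tag{5}$$

A Cayley transform carries all these notions to $\widehat{\mathbb R}=\mathbb R\cup\{\infty\}$. The disc becomes the upper half-plane and $z^*$ becomes complex conjugation. We use both models.

**Lemma 1.**

(a) *If $f$ is not primitive, then $f=q\circ h$, where $\deg h\ge2$, $h(\mathbb T)\subset\widehat{\mathbb R}$, and $q$ is primitive on $\widehat{\mathbb R}$. If in addition $X(f)<\infty$, then $X(f)=X(q)$.*

(b) *A Laurent polynomial $p$ is primitive if and only if $X(p)<\infty$. This holds whenever $\gcd A=1$ and $p$ is regular or not flat.*

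*Proof.* (a) In the Cayley coordinate, $x=(f+f^*)/2$ and $y=(f-f^*)/(2i)$ are real rational functions. Lüroth's theorem gives $\mathbb R(x,y)=\mathbb R(h)$, and hence the factorization. If $h:\mathbb T\to\widehat{\mathbb R}$ has a local extremum, or is a covering with several sheets, then $X(f)=\infty$. Otherwise it is a homeomorphism, and $X(f)=X(q)$.

(b) Primitive functions have finite $X$ by (4). Suppose that $p$ is not primitive, and write $p=q\circ h$ as in (a). The set $V$ of points that are poles of $q$ or $q^*$ is invariant under conjugation, and $h^{-1}(V)=\{0,\infty\}$.

If $|V|=2$, then $h$ is a Möbius function of $z^{\deg h}$, so $\gcd A>1$. If $|V|=1$, we may take $V=\{\infty\}$. Then $q$ is a polynomial and $h$ is a Laurent polynomial that is real on $\mathbb T$. Such a $p$ is flat. It is not regular, because $h$ has an extremum on $\mathbb T$. In both cases $X(p)=\infty$. ∎

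**Lemma 2.** *Let $\mathbb C(f,g)=\mathbb C(z)$, and let $f,g$ have local degrees $a,b$ at a point $u$.*

(a) *Suppose that $v\ne u$, $f(v)=f(u)$, $g(v)=g(u)$, and that the local degrees at $v$ are $a',b'$. Then $I(u,v)\ge\min(ab',a'b)$.*

(b) *We have $I(u,u)\ge(a-1)(b-1)+\gcd(a,b)-1$.*

(c) *Suppose that $u=0$ and that each of $f,g$ has a zero or a pole at $0$. For each $\zeta\ne1$ with $\zeta^a=\zeta^b=1$, let $r(\zeta)\ge1$ be an integer such that both $f(\zeta z)/f(z)$ and $g(\zeta z)/g(z)$ are $1+O(z^{r(\zeta)})$. Then*
$$I(0,0)\ge(a-1)(b-1)+\sum_\zeta r(\zeta).$$

*Proof.* After Möbius postcompositions (in part (c), inversions), we may assume that $f(u)=g(u)=0$.

(a) In suitable local coordinates $\Gamma_f$ is $s^a=t^{a'}$. Put $e=\gcd(a,a')$. This curve has $e$ branches, each of the form $s=\tau^{a'/e}$, $t=\omega\tau^{a/e}$. On each branch, $g(z)-g(z')$ vanishes to order at least $\min(ab',a'b)/e$.

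(c) Write $f=s^a$, where $s$ is a local coordinate. Near $(0,0)$ the curve $\Gamma_f$ consists of the $a-1$ branches $z'=\phi_\zeta(z)$ defined by $s(\phi_\zeta(z))=\zeta s(z)$, where $\zeta^a=1$ and $\zeta\ne1$. On each branch, $(g(z')-g(z))/(z'-z)$ vanishes to order at least $b-1$.

Suppose also that $\zeta^b=1$, and put $r=r(\zeta)$. Then $s(\zeta z)=\zeta s(z)(1+O(z^r))$. Hence $\phi_\zeta(z)=\zeta z(1+O(z^r))$, and so $g(\phi_\zeta(z))=g(z)(1+O(z^r))$. The order on this branch is therefore at least $b-1+r$. Summing over the branches proves (c).

(b) Move $u$ to $0$ and apply (c) with $r(\zeta)=1$. ∎

The next lemma shows that critical points force intersections on the sphere
$$S=\{(z,z^*):z\in\widehat{\mathbb C}\}.$$
This sphere meets $\mathbb T\times\mathbb T$ only along the diagonal, so these intersections can be subtracted in (4).

**Lemma 3.** *Let $f$ be primitive of degree $N$, with no critical point on $\mathbb T$. Put*
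$$\Psi(z)=\bar z^{\,N-1}K_f(z,1/\bar z).$$
*Then $\Psi$ has finitely many zeros $u$ in $\mathbb D$, and their local indices $\iota(u)$ satisfy*
$$\sum_u\iota(u)=c_{\rm in}-(N-1),\qquad |\iota(u)|\le\mu_f(u,u^*)=\mu_f(u^*,u).$$

*Proof.* The function $\Psi$ is a polynomial in $z$ and $\bar z$. A point $u\in\mathbb D$ is a zero of $\Psi$ exactly when $f(u)=f(u^*)$. This equality implies $f^*(u)=f^*(u^*)$. So $(u,u^*)\in\Gamma_f\cap\Gamma_{f^*}$, and there are finitely many zeros.

On $\mathbb T$ we have $\Psi=z^{1-N}(P'Q-PQ')$, which has winding number $c_{\rm in}-(N-1)$. This gives the sum of the indices.

Fix a zero $u$. After a Möbius postcomposition, $f(u)$ is finite. Near $u$, the function $\Psi$ is a nonvanishing continuous multiple of $\Phi(z)=f(z)-f(z^*)$. A small regular value $\beta$ of $\Phi$ therefore has at least $|\iota(u)|$ preimages $z$ near $u$. For each of them, $(z,z^*)$ is a preimage of $(\beta,-\bar\beta)$ under the holomorphic map
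$$(z,z')\mapsto\bigl(f(z)-f(z'),\ f^*(z)-f^*(z')\bigr).$$
This map has local multiplicity $\mu_f(u,u^*)$ at $(u,u^*)$, so its nearby fibres have at most that many points. ∎

## 3. The upper bounds

### Proof of Theorem 1

By Lemma 1, $p$ is primitive. We may assume $a_0=0$. Put $\ell=\max(0,-m)$, so that $p$ has degree $N=n+\ell$ as a rational function. For $\zeta\ne1$ with $\zeta^{d_0}=1$, let
$$r(\zeta)=\min\{\min(k-m,\,n-k):k\in A,\ \zeta^k\ne1\}. \tag{6}$$
This is the number of $j\ge0$ with $\zeta^{d_j}=1$. Hence $\sum_\zeta r(\zeta)=R(A)$.

The local degrees of $p$ and $p^*$ at $0$ are $|m|$ and $n$. Both $p(\zeta z)/p(z)$ and $p^*(\zeta z)/p^*(z)$ are $1+O(z^{r(\zeta)})$. Lemma 2(c) gives
$$\mu_p(0,0)=\mu_p(\infty,\infty)\ge(|m|-1)(n-1)+R(A).$$
We also have
$$\mu_p(0,\infty)=\mu_p(\infty,0)\ge\ell^2.$$
This is trivial for $\ell=0$ and follows from Lemma 2(a) otherwise.

Assume first that $p$ is regular and not flat. We claim that the indices of the zeros of $\Psi$ in $\mathbb D\setminus\{0\}$ add up to $-\kappa(p)$.

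If $m>0$, then $\Psi(0)\ne0$ and $c_{\rm in}=n-1-\kappa(p)$, so the claim follows from Lemma 3.

If $m<0$, then $c_{\rm in}=(\ell-1)+(n+\ell-\kappa(p))$. So the indices in $\mathbb D$ add up to $\ell-\kappa(p)$. Near $0$, the function $\Psi$ is a nonvanishing continuous multiple of
$$\frac1{p(z)}-\frac1{p(z^*)}=\frac{z^\ell}{a_m}(1+o(1))-\frac{\bar z^{\,n}}{a_n}(1+o(1)).$$
Either $\ell<n$, or $\ell=n$ and $|a_m|<|a_n|$. In both cases the first term dominates, so $\iota(0)=\ell$. This proves the claim.

By Lemma 3, the part of $S$ away from $(0,\infty)$ and $(\infty,0)$ carries mass at least $2\kappa(p)$. For the closed set $E=S\cup\{(0,0),(\infty,\infty)\}$ we obtain
$$\tfrac12\mu_p(E)\ge(|m|-1)(n-1)+R(A)+\ell^2+\kappa(p). \tag{7}$$

For general $p$, take $r>1$ close to $1$. Then $p_r$ is regular and not flat. It satisfies our normalization and has the same spectrum and the same $\kappa$ as $p$. So (5) extends (7) to $p$. If $p$ is not flat, we may take $r<1$ instead, which adds the zeros of $p'$ on $\mathbb T$ to $\kappa$.

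For both signs of $m$ we have
$$(n+\ell-1)^2-(|m|-1)(n-1)-\ell^2=(n-1)(n-m).$$
Now (2) follows from (4) and (7). ∎

### The upper bounds in Theorem 2

(a) A curve with a single frequency and finite $X$ has $X=0$. Otherwise normalize $p$, which may reverse the orientation, and let $n_0\le n$ be its top exponent. We have $B(A)\le(n_0-1)(2n_0-1)$. This is clear if $m>-n_0$, and it follows from $d_0=n_0$ if $m=-n_0$. Since $\kappa(p)\ge n_0-|w|$, Theorem 1 gives
$$X(p)\le2n_0^2-4n_0+1+|w|\le2n^2-4n+1+|w|.$$

(b) This bound is contained in Theorem 1.

(c) Regard $x$ and $y$ as rational functions of $z$, of degrees $2a$ and $2b$. By Lemma 1(b), $\mathbb C(x,y)=\mathbb C(z)$. Apply Lemma 2(a) and (b) to $\Gamma_x$ and $\Gamma_y$ at the four points of $\{0,\infty\}^2$. Bézout's theorem then gives
$$X\le(2a-1)(2b-1)-ab-\bigl[(a-1)(b-1)+\gcd(a,b)-1\bigr],$$
which is the stated bound.

After a rotation of the image, a flat $p$ with finite $X$ has this form, with $a=n$ and $1\le b<n$. The bound is then at most $(2n-1)b-n\le2n^2-4n+1$, with equality for $b=n-1$. ∎

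### The upper bound in Theorem 3

Let $f$ be primitive. For $r<1$ close to $1$, the function $f_r$ has no critical points on $\mathbb T$ and has $c_{\rm in}$ critical points in $\mathbb D$. Lemma 3 and (5) give $\mu_f(S)\ge2(N-1-c_{\rm in})$. By (4),
$$X(f)\le(N-1)(N-2)+c_{\rm in}.$$
Applying this to $f(1/z)$ gives the same bound with $c_{\rm out}$.

If $f$ is not primitive, then Lemma 1(a) and (4) give $X(f)=X(q)\le(N/2-1)^2\le(N-1)(N-2)$. ∎

### The upper bound in Theorem 4

Let $f$ be primitive. The pole orders of $f$ and $f^*$ at $u$ are $a(u)$ and $b(u)$. For distinct $u,v\in U$, Lemma 2 gives
$$\mu_f(u,v)\ge\min\bigl(a(u)b(v),\,a(v)b(u)\bigr),$$
$$\mu_f(u,u)\ge a(u)b(u)-a(u)-b(u)+\gcd\bigl(a(u),b(u)\bigr).$$
If one of the orders involved is zero, the corresponding right-hand side is zero and there is nothing to prove.

We have $\sum a(u)=\sum b(u)=N$. So the minima and the maxima of the pairs $a(u)b(v),\,a(v)b(u)$, summed over all $u,v\in U$, add up to $2N^2$. Now (4) with $E=U\times U$ gives $X(f)\le\Pi(f)$.

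If $f$ is not primitive, write $f=q\circ h$ as in Lemma 1, with $e=\deg h\ge2$. Write $\Pi(q)=1+H-L$, where $H\ge\frac12$ is the term containing the maxima. The pair $(a(u),b(u))$ for $f$ equals the pair for $q$ at $h(u)$, multiplied by the local degree of $h$ at $u$. Hence $\Pi(f)=1+e^2H-eL$. Since $\Pi(q)\ge X(q)\ge0$, we have $L\le H+1$. Therefore
$$\Pi(f)-\Pi(q)=(e-1)\bigl((e+1)H-L\bigr)\ge(e-1)(eH-1)\ge0,$$
and $X(f)=X(q)\le\Pi(q)\le\Pi(f)$. ∎

## 4. Extremal Laurent polynomials

A *crossing* is a self-intersection, or an intersection of two parametrized curves, at which the two velocity vectors are linearly independent. Crossings are counted as pairs of parameters. They persist under $C^1$-small perturbations.

We write ordered pairs of distinct points of $\mathbb T$ uniquely as $(e^{i(\alpha+u)},e^{i(\alpha-u)})$, with $\alpha\in\mathbb R/2\pi\mathbb Z$ and $0<u<\pi$.

### Sharpness in Theorem 2(a)

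Take
$$x=\cos n\theta,\qquad y=\sin n\theta+\lambda\cos((n-1)\theta+\varphi),\qquad\lambda>0,$$
and put $c_j=\lambda\sin(\varphi-\pi j/n)$. Then $c_{j+n}=-c_j$. Choose $\varphi$ so that $|c_0|,\dots,|c_{n-1}|$ are distinct and nonzero. Given $h\in\{0,\dots,n\}$, choose $\lambda$ so that exactly $h$ of these numbers exceed $n/(n-1)$ and none equals it.

The self-intersection equations are
$$\sin n\alpha\,\sin nu=0,\qquad \cos n\alpha\,\sin nu=\lambda\sin((n-1)\alpha+\varphi)\,\sin((n-1)u).$$
If $\sin nu=0$, there are $n-1$ values of $u$, and each gives $2(n-1)$ values of $\alpha$. This accounts for $(n-1)^2$ unordered pairs.

If $\sin nu\ne0$, then $\alpha=\pi j/n$ with $0\le j<2n$, and the second equation becomes
$$\frac{\sin nu}{\sin((n-1)u)}=c_j .$$
The derivative of the left side has numerator $\frac12[\sin((2n-1)u)-(2n-1)\sin u]<0$. So the left side decreases on each of the $n-1$ intervals into which its poles divide $(0,\pi)$. Its limits at $0$ and $\pi$ are $n/(n-1)$ and $-n/(n-1)$. Hence there are $n-1$ solutions if $|c_j|<n/(n-1)$, and $n-2$ otherwise. In total,
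$$X=(n-1)^2+n(n-1)-h.$$

The derivative $x'$ vanishes only at the points $\theta_j=\pi j/n$, where
$$y'(\theta_j)=(-1)^j\bigl(n-(n-1)c_j\bigr)\ne0,\qquad x''(\theta_j)=-(-1)^jn^2 .$$
So the curve is regular. Counting its vertical tangents with the sign of the curvature gives
$$w=\frac12\sum_{j=0}^{2n-1}\operatorname{sign}\bigl(n-(n-1)c_j\bigr)=n-h.$$
Thus $X=2n^2-4n+1+w$. Reversing the orientation gives the negative values of $w$. ∎

### Perturbing a multiply traversed curve

For $v,v'\in\mathbb C$ write $\det(v,v')=\operatorname{Im}(\bar vv')$.

**Lemma 4.** *Let $\gamma$ and $g$ be smooth $2\pi$-periodic complex functions, where $\gamma$ is regular and has at least $X_0$ crossings. Put $\gamma_0(\theta)=\gamma(d\theta)$. Suppose that for $1\le j<d$ the function*
$$D_j(\theta)=\det\bigl(\gamma_0'(\theta),\ g(\theta+2\pi j/d)-g(\theta)\bigr)$$
*has at least $Z_j$ simple zeros modulo $2\pi$. Then for small $\eta>0$ the curve $\gamma_\eta=\gamma_0+\eta g$ has at least $d^2X_0+\frac12\sum_jZ_j$ crossings.*

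*Proof.* Each crossing of $\gamma$ gives $d^2$ crossings of $\gamma_0$, and these persist. Next, the map
$$F(s,\theta,\eta)=\eta^{-1}\bigl[\gamma_\eta(\theta+2\pi j/d+\eta s)-\gamma_\eta(\theta)\bigr]$$
extends smoothly to $\eta=0$, where it equals $s\gamma_0'(\theta)+g(\theta+2\pi j/d)-g(\theta)$.

A simple zero $\theta_0$ of $D_j$ gives a zero $(s_0,\theta_0,0)$ of $F$. At this zero, $\det(F_s,F_\theta)=D_j'(\theta_0)\ne0$. The implicit function theorem gives an ordered crossing pair of $\gamma_\eta$ that tends to $(\theta_0,\theta_0+2\pi j/d)$. These limits differ from each other and from the pairs counted first. ∎

### Sharpness in Theorem 2(b)

Put $d=\gcd(m,n)$, $m'=m/d$ and $n'=n/d$. Let $\gamma(\theta)=e^{in'\theta}+\varepsilon e^{im'\theta}$ with $0<\varepsilon<1$. This curve is regular. Its self-intersection equation is
$$e^{i(n'-m')\alpha}\sin n'u+\varepsilon\sin m'u=0.$$
Let $\varepsilon$ be small. For each of the $2(n'-m')$ values of $\alpha$ with $e^{i(n'-m')\alpha}=\pm1$, there is a solution $u$ near each point $\pi l/n'$, $1\le l<n'$. At such a solution $\sin m'u\ne0$ by coprimality, so also $\sin n'u\ne0$. The $u$-derivative of the left side is then nonzero and real, and its $\alpha$-derivative is nonzero and imaginary. So $\gamma$ has at least $(n'-1)(n'-m')$ crossings.

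Let $\zeta=e^{2\pi ij/d}$. For a monomial $g=ce^{ik\theta}$ with $m<k<n$, $k\ne0$ and $c\ne0$, we have
$$D_j(\theta)=-\operatorname{Re}\Bigl[c(\zeta^k-1)\bigl(ne^{i(k-n)\theta}+m\varepsilon e^{i(k-m)\theta}\bigr)\Bigr]. \tag{8}$$
This vanishes identically if $\zeta^k=1$. If $\zeta^k\ne1$, we use one of two regimes.

1. For small $\varepsilon$, the function (8) has $2(n-k)$ simple zeros.
2. If $m=-n$ and $\varepsilon=1$, then (8) is a nonzero multiple of $\sin n\theta\,\sin(k\theta+\psi)$ for some $\psi$. For generic $\arg c$ it has $2(n+|k|)$ simple zeros. These persist for $\varepsilon<1$ close to $1$. In this case $n'=1$, so no crossings of $\gamma$ are needed.

List $A\setminus\{m,n\}$ as $k_1,k_2,\dots$ in increasing order of $\min(k-m,\,n-k)$, with the smaller $k$ first in a tie. Let $k(\zeta)$ be the first entry with $\zeta^k\ne1$, and recall $r(\zeta)$ from (6).

If (3) holds, use regime 1; then $n-k(\zeta)=n-m-r(\zeta)$. If $m=-n$, use regime 2; then $n+|k(\zeta)|=n-m-r(\zeta)$.

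Fix generic coefficients $c_l$ and then $\varepsilon$ in the chosen regime. Take $g=\sum_l\delta^lc_le^{ik_l\theta}$ with $\delta>0$ small. In each $D_j$, the term coming from $k(\zeta)$ dominates in $C^1$. So $D_j$ has at least $2(n-m-r(\zeta))$ simple zeros. Lemma 4 gives a Laurent polynomial with spectrum $A$ and at least
$$(n-d)(n-m)+\sum_\zeta\bigl(n-m-r(\zeta)\bigr)=B(A)$$
crossings. It is not flat, so $X$ is finite by Lemma 1. Theorem 1 then gives $X=B(A)$. ∎

The same computation in regime 1 applies with $m=-k\le0$, including $k=0$, if we take $g=z^{1-k}$ when $d>1$ and $g=0$ when $d=1$. It gives the following form of the examples in [Q, KK2], which we need in Section 5.

**(∗)** *Let $n\ge k\ge0$ and $n\ge1$. For every small $\varepsilon>0$ there are Laurent polynomials arbitrarily close to $z^n+\varepsilon z^{-k}$, with the same pole orders, that have $(n-1)(n+k)-\gcd(n,k)+1$ crossings.*

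### Sharpness in Theorem 2(c)

Put $d=\gcd(a,b)$, $a'=a/d$ and $b'=b/d$. For generic $\varphi$, the Lissajous curve $\gamma=\cos a'\theta+i\cos(b'\theta+\varphi)$ is regular. Its self-intersection equations are
$$\sin a'\alpha\,\sin a'u=0,\qquad\sin(b'\alpha+\varphi)\,\sin b'u=0.$$
They have $2b'(a'-1)+2a'(b'-1)$ solutions, all nondegenerate. So $\gamma$ has $2a'b'-a'-b'$ crossings.

If $d>1$, apply Lemma 4 with $g=i\cos((b-1)\theta+\psi)$. Each $D_j$ is a nonzero multiple of $\sin a\theta\,\sin((b-1)(\theta+\pi j/d)+\psi)$. For generic $\psi$ it has $2(a+b-1)$ simple zeros. We obtain at least
$$d^2(2a'b'-a'-b')+(d-1)(a+b-1)=2ab-a-b-d+1$$
crossings. The resulting curve is regular and its spectrum has greatest common divisor $1$, so $X$ is finite by Lemma 1. This completes the proof of Theorem 2. ∎

## 5. Extremal rational functions

**Lemma 5.** *Every nonconstant rational function $f$ has arbitrarily small perturbations with the same poles, the same pole orders, and finite $X$.*

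*Proof.* Let $L$ be a Möbius function whose pole is a pole of $f$. For small $\beta$, the function $f+\beta L$ has the same poles and orders as $f$. Its self-intersections form the fibre over $\beta$ of the map
$$(z,z')\mapsto-\frac{f(z)-f(z')}{L(z)-L(z')},$$
defined on pairs of distinct points of $\mathbb T$ that are not poles. By Sard's theorem this fibre is discrete for almost every $\beta$. A discrete semialgebraic set is finite. ∎

It therefore suffices to construct enough crossings. We now use the parameter circle $\widehat{\mathbb R}$. Let $T_N$ be the Chebyshev polynomial of the first kind, and put
$$Y_N=\frac{T_{N+1}}{N+1}+\frac{T_{N-1}}{N-1},\qquad\text{so that}\qquad Y_N'(t)=\frac2N\,t\,T_N'(t).$$

**Lemma 6.** *For $N\ge2$, each of the real curves $(T_N,T_{N-1})$ and $(T_N,Y_N)$ has at least $(N-1)(N-2)/2$ crossings.*

*Proof.* Put $t=\cos(\alpha+u)$ and $t'=\cos(\alpha-u)$, with $\alpha,u\in(0,\pi)$. Then $T_k(t)-T_k(t')=-2\sin k\alpha\,\sin ku$. Take $\alpha=\pi j/N$ with $1\le j<N$, so that the first coordinates agree. The difference of the second coordinates is a nonzero multiple of $\sin((N-1)u)$ for the first curve, and of
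$$G(u)=\frac{\sin((N+1)u)}{N+1}-\frac{\sin((N-1)u)}{N-1}$$
for the second.

Each of these two functions has a simple zero in each interval $(\pi l/N,\pi(l+1)/N)$ with $1\le l\le N-2$. For $G$ this holds because $G(\pi l/N)$ has sign $(-1)^l$ for $1\le l<N$, and $G'(u)=-2\sin Nu\,\sin u$.

We obtain $(N-1)(N-2)$ solutions $(\alpha,u)$. Since $\sin Nu\ne0$, each solution is nondegenerate, and $(\alpha,u)\mapsto(t,t')$ is a local diffeomorphism there. The set $\{t,t'\}$ determines $(\alpha,u)$ up to interchanging $\alpha$ and $u$ and replacing them by $\pi-\alpha$ and $\pi-u$. As $u$ is not a multiple of $\pi/N$, each set occurs at most twice. ∎

### Sharpness in Theorem 3

The case $N=1$ is trivial. By symmetry it suffices to treat $N\ge2$ and $c:=c_{\rm in}\le N-1$. Let $x$, $v$ and $y_0$ be the monic multiples of $T_N$, $T_{N-1}$ and $Y_N$. Then $y_0'=\rho\,t\,x'$, where $\rho=(N+1)/N$.

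Let $t_1,\dots,t_{N-1}$ be the zeros of $x'$, which are real and simple. The zeros of $v'$ interlace them, so
$$v'(t_j)/x''(t_j)>0\qquad\text{for all } j. \tag{9}$$

*Step 1: opening $c$ cusps into loops.* Choose a real polynomial $e$ of degree less than $N$ such that $e'(t_j)/x''(t_j)=\epsilon_j$, where $\epsilon_j=-1$ for $j\le c$ and $\epsilon_j=1$ for $j>c$. Put $y=y_0+\delta e$, with $\delta>0$ small.

Near $t_j$, use the coordinate $s$ in which $x=x(t_j)+\frac12x''(t_j)s^2$ and $t=t_j+s+O(s^2)$. In this coordinate $dy_0/ds=\rho\,t\,x''(t_j)s$. Hence
$$\frac{y(s)-y(-s)}{2s\,x''(t_j)}=\frac\rho3s^2+\epsilon_j\delta+O(s^4+\delta s^2).$$
For $j\le c$ this expression has a small simple positive zero, which gives a crossing. Together with Lemma 6, we see that $(x,y)$ has at least $(N-1)(N-2)/2+c$ crossings. Moreover,
$$y'(t_j)/x''(t_j)=\epsilon_j\delta. \tag{10}$$

*Step 2: joining $(x,y)$ and $(x,v)$ at different scales.* For a monic polynomial $q$, write $\tilde q(t)=t^{\deg q}q(1/t)$, so that $\tilde q(0)=1$. For small $\eta>0$ put
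$$P(t)=x(t),\qquad Q(t)=\tilde x(\eta t),\qquad C(t)=y(t)\,\tilde v(\eta t).$$
Then $P$ and $Q$ are coprime, $\deg P=N$, $\deg Q\le N$ and $\deg C\le2N$. So $C=P_1Q-PQ_1$ for some real polynomials $P_1,Q_1$ of degree at most $N$. For small $\varepsilon>0$, the function
$$f=\frac{P+i\varepsilon P_1}{Q+i\varepsilon Q_1}$$
has degree $N$. Put $g(s)=\eta^{-N}/f\bigl(1/(\eta s)\bigr)$.

We have $f=P/Q+i\varepsilon C/Q^2+O(\varepsilon^2)$ and $1/f=Q/P-i\varepsilon C/P^2+O(\varepsilon^2)$. For fixed small $\eta$ this gives, uniformly on the complex discs $|t|\le2$ and $|s|\le2$,
$$f(t)=\frac{x(t)}{\tilde x(\eta t)}+i\varepsilon\,\frac{y(t)\,\tilde v(\eta t)}{\tilde x(\eta t)^2}+O(\varepsilon^2),$$
$$g(s)=\frac{x(s)}{\tilde x(\eta s)}-\frac{i\varepsilon}{\eta}\,\frac{v(s)\,\tilde y(\eta s)}{\tilde x(\eta s)^2}+O(\varepsilon^2).$$
Take first $\eta$ and then $\varepsilon$ small. On $[-2,2]$, the curve $(\operatorname{Re}f,\ \varepsilon^{-1}\operatorname{Im}f)$ is $C^1$-close to $(x,y)$. Likewise $(\operatorname{Re}g,\ -\eta\varepsilon^{-1}\operatorname{Im}g)$ is $C^1$-close to $(x,v)$.

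The two parameter ranges are disjoint in the $t$-sphere. Since $x$ and $v$ have no common zero, the crossings of $g$ occur at finite values of $f$. Hence $f$ has at least $(N-1)(N-2)+c$ crossings.

*Step 3: locating the critical points.* Let $F_0$ and $F_1$ be real on the real axis. Under the perturbation $F_0+i\varepsilon F_1+O(\varepsilon^2)$, a simple real critical point $\tau$ of $F_0$ moves to
$$\tau-i\varepsilon F_1'(\tau)/F_0''(\tau)+O(\varepsilon^2).$$
By (10), the critical point of $f$ near $t_j$ lies in the upper half-plane for $j\le c$, and in the lower half-plane otherwise. By (9), the $N-1$ critical points of $g$ near the $t_j$ all have $\operatorname{Im}s>0$. They correspond to critical points $t=1/(\eta s)$ of $f$ in the lower half-plane.

This accounts for all $2N-2$ critical points of $f$. Exactly $c$ of them lie in the upper half-plane, and none lies on $\widehat{\mathbb R}$. These counts and the crossings persist under the perturbation of Lemma 5. The upper bound then gives equality. ∎

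### Sharpness in Theorem 4

Split the pole pattern into $r$ blocks. A *pair block* $(n,k)$, with $n\ge k\ge0$ and $n\ge1$, records the orders at two points $u\ne u^*$. A *single block* $c$ records a pole of order $c$ on the circle. The definition of $\Pi$ gives
$$\Pi=\sum_i\Pi_i+\sum_{i<j}M_{ij}-(r-1). \tag{11}$$
Here $\Pi_i=(n-1)(n+k)-\gcd(n,k)+1$ for a pair block, and $\Pi_i=(c-1)(c-2)/2$ for a single block. The mixed terms are as follows.

| Blocks | $M_{ij}$ |
|---|---|
| $(n,k)$ and $(n',k')$ | $2nn'+2\max(nk',n'k)$ |
| $(n,k)$ and $c$ | $2nc$ |
| $c$ and $c'$ | $cc'$ |

We construct one curve $f_i$ for each block, so that $f_i$ has $\Pi_i$ crossings with itself and $M_{ij}$ crossings with $f_j$. We then join these curves, losing only $r-1$ crossings.

*Step 1: pair blocks.* Order the pair blocks so that $k_i/n_i$ is nonincreasing. On $\mathbb T$ we have
$$|z^n+\varepsilon z^{-k}|^2=1+\varepsilon^2+2\varepsilon\cos((n+k)\theta).$$
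So for small $\varepsilon>0$ this curve crosses the unit circle at $2(n+k)$ parameter values.

Choose the curves $f_j$ one at a time using (∗), each close enough to $z^{n_j}+\varepsilon_jz^{-k_j}$ to keep these crossings. If $i<j$ and $f_i$ has been chosen, then the curve $z^{n_j}$ has $2n_j(n_i+k_i)=M_{ij}$ crossings with $f_i$. These persist for $f_j$ if $\varepsilon_j$ and the perturbation in (∗) are small enough.

We may also assume that $0<|f_j|<2$ on $\mathbb T$ and that $\arg f_j$ has positive derivative. Then $f_j$ crosses every line through the origin at $2n_j$ parameter values. Finally, replace $z$ by $1/z$ in $f_j$ if the pattern requires the pole of larger order to be inside the disc.

*Step 2: single blocks.* For a single block $c$, take
$$f_j(t)=2e^{i\alpha_j}\bigl(T_c(t)+i\delta T_{c-1}(t)\bigr),\qquad t\in\widehat{\mathbb R},$$
with the angles $\alpha_j$ distinct modulo $\pi$. The polynomial $T_c$ takes each value in $(-1,1)$ exactly $c$ times, with nonzero derivative. So at $\delta=0$ this curve has $2nc$ crossings with the curve of each pair block $(n,k)$. It also has $cc'$ crossings, all at the origin, with the curve of each other single block $c'$. For small $\delta>0$ these crossings persist, and Lemma 6 supplies $(c-1)(c-2)/2$ crossings of $f_j$ with itself.

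*Step 3: general position.* By Lemma 5 we may assume that each $f_j$ has finitely many self-intersections. Translate the curves one at a time by small vectors. For almost every vector, the following three conditions hold:

- the new curve meets the previous curves in finitely many parameter pairs (by Sard's theorem, as in Lemma 5);
- it avoids the multiple points of their union;
- its own multiple points avoid that union.

After this, every finite point shared by two different curves has exactly two preimages in total.

*Step 4: joining the curves.* Parametrize all the curves by $\widehat{\mathbb R}$. For each $j\ge2$, choose one crossing of $f_1$ with $f_j$. Reparametrize by automorphisms of the upper half-plane so that this crossing is $f_1(\tau_j)=f_j(\infty)$, with $\tau_j\in\mathbb R$. By Step 3, the $\tau_j$ are distinct, and the chosen parameters belong to no other crossing. Put
$$F_\eta(t)=f_1(t)+\sum_{j\ge2}\Bigl[f_j\Bigl(\frac{t-\tau_j}{\eta}\Bigr)-f_j(\infty)\Bigr],\qquad\eta>0.$$
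For small $\eta$, the poles of $F_\eta$ are the poles of $f_1$ and the points $\tau_j+\eta u$, where $u$ is a pole of $f_j$. The orders are unchanged. So $F_\eta$ has the prescribed pole pattern.

As $\eta\to0$, we have $F_\eta\to f_1$ away from the points $\tau_j$, and $F_\eta(\tau_j+\eta s)\to f_j(s)$ for finite $s$. Away from poles, the convergence is locally uniform together with derivatives. Hence every crossing other than the $r-1$ chosen ones gives a crossing of $F_\eta$, and these crossings are distinct. By (11), $F_\eta$ has at least $\Pi$ crossings. Lemma 5 and the upper bound finish the proof. ∎

### Intersections of two curves

Let $p$ and $q$ be nonconstant Laurent polynomials whose pole orders at $(\infty,0)$ are $(n,k)$ and $(n',k')$, with $n\ge k\ge0$ and $n'\ge k'\ge0$. Suppose that $p(\mathbb T)$ and $q(\mathbb T)$ do not lie on the same irreducible algebraic curve. Kovalev and Yang [KY] proved that they share at most $4nn'-2(n-k)(n'-k')$ points. The following bound is strictly smaller whenever $0<k<n$ and $0<k'<n'$.

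**Corollary 5.** *Under these assumptions, the maximum number of points in $p(\mathbb T)\cap q(\mathbb T)$ is $2nn'+2\max(nk',n'k)$.*

*Proof.* The curves $p(z)=q(z')$ and $p^*(z)=q^*(z')$ in $\widehat{\mathbb C}\times\widehat{\mathbb C}$ have no common component. Otherwise $(p,p^*)$ and $(q,q^*)$ would parametrize the same algebraic curve. Their intersection number is $2(n+k)(n'+k')$.

The computation in Lemma 2(a) gives multiplicity at least $\min(nk',n'k)$ at each of $(0,0)$ and $(\infty,\infty)$. It gives multiplicity at least $kk'$ at each of $(0,\infty)$ and $(\infty,0)$. Subtracting these multiplicities gives the bound. Steps 1 and 3 of the preceding proof show that it is attained. ∎
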